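# Delay time of waves in long 1D Lévy media: exact tail, average and limit distribution

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the reflection delay time $\tau_R$ in 1D media whose scatterer separations have a power-law tail of index $0<\alpha<1$. Earlier work, based on an approximate model, concluded that this Lévy disorder leaves the inverse square decay of the delay-time distribution unchanged. We derive the exact asymptotics for long samples open at both ends, for scatterers of any strength and without a random-phase approximation. Below the ballistic round-trip time the distribution decays as $\tau_R^{-1-\alpha}$. The inverse square law holds only above that time, and we obtain its amplitude and its cutoff. The average delay depends on $\alpha$ and on the side of incidence. For weak scatterers, the whole limit distribution is found in closed form.

---

A pulse reflected by a disordered medium comes back late. The delay is $\tau_R=d\theta_R/d\omega$, where $\theta_R$ is the phase of the reflection amplitude [1,2]. It varies enormously from one sample to the next (see Ref. [3] for a review).

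For canonical 1D disorder these fluctuations are well understood. A weakly disordered semi-infinite sample has the distribution $p_\infty(\tau_R)=\tau_\ell\tau_R^{-2}e^{-\tau_\ell/\tau_R}$, with $\tau_\ell=2\ell/v_g$, where $\ell$ is the mean free path and $v_g$ the group velocity [4,5]. Finite samples closed by a mirror were solved in Ref. [4] and recently revisited in Ref. [6]. Nearly transparent open samples were treated in Ref. [7]. Two features are regarded as universal: the inverse square tail, and the average $L/v_g$ for an open sample of length $L$ [8].

Much less is known when the separations between scatterers have infinite mean. Such Lévy disorder produces anomalous localization, with $\langle-\ln T\rangle\propto L^\alpha$ for the transmission $T$ [9,10]. Bienaimé and Texier asked how unconventional localization affects the delay time [11]. Razo-López *et al.* [12] measured and simulated it in Lévy waveguides. They described their data by averaging an approximate canonical distribution over the number of scatterers, with an empirically fixed time scale, and concluded that both universal features survive. To our knowledge, no exact result has been available.

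Here, we solve the problem for long samples, starting from the scattering matrices of the individual scatterers. A single formula gives the tail from microscopic times up to times exponentially large in $\langle-\ln T\rangle$. It contains a new power law and determines where the inverse square law is valid. We also calculate the average delay and the Lévy counterpart of $p_\infty$.

Several ideas come from earlier work. Writing the delay as a sum of random products follows Refs. [4,5]. The tail of such a sum can be controlled by the products [13,14] or by the additive terms [15,16]; see Ref. [17] for a borderline case. We find that the sample length switches between these mechanisms. The dominance of one long gap is an instance of the big-jump principle [18].

## Results

### Model

A single-mode waveguide is loaded with identical slabs that are lossless, reciprocal and mirror symmetric. Their scattering matrix, referred to the slab centre, is smooth in $\omega$. At the working frequency each slab has transmission $0<T_1<1$.

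The slabs sit at $x_n=d_0+\dots+d_{n-1}$. The gaps $d_j$ are independent and have a bounded density $\rho$ with

$$\rho(x)\simeq\alpha c\,x^{-1-\alpha},\qquad F(x)\equiv\Pr(d>x)\simeq c\,x^{-\alpha},\qquad x\to\infty. \tag{1}$$

Throughout, $0<\alpha<1$, and $\simeq$ means that the ratio tends to one. The one-sided stable laws of Ref. [12] are included.

A sample of length $L$ keeps the $N$ slabs with $x_n\le L$, as in Ref. [9]. Both ends are open and the wave is incident at $x=0$. An empty waveguide has no reflection phase, and for convenience we discard all samples with $N<4$. They form a fraction $O(L^{-\alpha})$ of the ensemble.

Let $T_j$ be the transmission of the first $j$ slabs, with $T_0=1$. The limit $\gamma=\lim_j(-\ln T_j)/j$ exists and is positive, and

$$\xi\equiv\langle-\ln T\rangle\simeq\gamma\langle N\rangle\simeq\frac{\sin\pi\alpha}{\pi\alpha}\,\frac{\gamma}{F(L)} . \tag{2}$$

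If gap $j$ is closed by a perfect reflector with an independent uniform phase $\chi$, the intensity in that gap is

$$I_j=P_{a_j}(\chi),\qquad P_a(\chi)=\frac{1-a^2}{|1+ae^{i\chi}|^2},\qquad a_j=\sqrt{1-T_j}. \tag{3}$$

The sum $\kappa(q)=\sum_{j\ge0}\langle I_j^q\rangle$ is finite for $0<q<1$.

### Tail of the distribution

We measure time in units of the ballistic round trip, $y=v_gt/2L$. Our main result is that, as $L\to\infty$ and $t\to\infty$,

$$\Pr(\tau_R>t)\simeq F(L)\,\Phi(y)\,\Psi\!\left(\frac{[\ln y]_+}{\xi}\right), \tag{4}$$

uniformly in the range $\ln y\le u_0\xi$, for any fixed $u_0$. Here $[z]_+=\max(z,0)$,

$$\Phi(y)=\sum_{j\ge0}\Big\langle\big[(I_j/y)^\alpha-1\big]_+\Big\rangle, \tag{5}$$

$$\Psi(u)=\Gamma(2-\alpha)\sum_{n\ge0}\frac{1}{n!\,\Gamma(2-\alpha-n\alpha)}\left(-\frac{2u}{\Gamma(1+\alpha)}\right)^n . \tag{6}$$

Negative delays are allowed in the calculation, but $\Pr(\tau_R<-t)$ is negligible compared with Eq. (4). The function $\Psi$ is positive and decreases from $\Psi(0)=1$ to zero. For $\alpha=1/2$ it equals $e^{-4u^2/\pi}-2u\,\mathrm{erfc}(2u/\sqrt\pi)$.

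Below the round-trip time, Eq. (4) reduces to

$$\Pr(\tau_R>t)\simeq\kappa(\alpha)\,F(v_gt/2),\qquad y\to0. \tag{7}$$

This corresponds to a density decaying as $\tau_R^{-1-\alpha}$. Thus, a semi-infinite Lévy medium has no inverse square tail.

Above the round-trip time, we find instead

$$\Pr(\tau_R>t)\simeq\frac{\sin\pi\alpha}{\pi(1-\alpha)}\;\frac{2L}{v_g\,\xi\,t}\;\Psi\!\left(\frac{\ln y}{\xi}\right),\qquad y\to\infty. \tag{8}$$

For $\ln y\ll\xi$ this is the inverse square law, and for $\ln y\sim\xi$ it is cut off by $\Psi$. The slab strength and the details of $\rho$ enter only through $\xi$. As $\alpha\to1$, the amplitude tends to the canonical value $\tau_\ell$, with $\ell=L/\xi$.

These regimes have a simple origin. A long delay is produced by one long gap, which acts as a cavity and contributes $2d_jI_j/v_g$. A gap cannot be longer than the sample, so delays beyond $2L/v_g$ require a resonant enhancement $I_j\sim y$. This takes about $\ln y/\gamma$ slabs in front of the gap. At least as many are needed behind it, or the wave leaks through the far end. The factor $\Psi$ accounts for fitting all of them into the sample.

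### Average delay time

For incidence at $x=0$ and at $x=L$, respectively, we obtain as $L\to\infty$

$$\langle\tau_R\rangle\simeq\alpha\,\frac{L}{v_g},\qquad\langle\tau_{R'}\rangle\simeq(2-\alpha)\,\frac{L}{v_g}. \tag{9}$$

The asymmetry arises because the sample ends in an empty stretch of mean length $(1-\alpha)L$. The invariant value $L/v_g$ [8,12] is recovered when the two orientations are averaged.

Equations (8) and (9) are derived separately and provide a check on each other. Since $\int_0^\infty\Psi\,du=\pi\alpha(1-\alpha)/(2\sin\pi\alpha)$, integrating the right side of Eq. (8) over $y>1$ gives exactly $\alpha L/v_g$.

### Weak scatterers

We now take $L\to\infty$ and then $T_1\to1$, keeping $\rho$ fixed and the frequency derivative of the slab scattering matrix bounded. Define

$$\tau_\alpha=\frac{2}{v_g}\left[\frac{c\,\Gamma(1-\alpha)}{\alpha^2\gamma}\right]^{1/\alpha}\simeq\frac{2L}{v_g}\big[\alpha^2\Gamma(1+\alpha)\,\xi\big]^{-1/\alpha}. \tag{10}$$

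Then $\tau_R/\tau_\alpha$ converges in distribution. The limit has Laplace transform $2\sqrt s\,K_{1/\alpha}(2s^{\alpha/2})/\Gamma(1/\alpha)$, where $K_{1/\alpha}$ is a modified Bessel function. Equivalently,

$$p_\alpha(\tau_R)=\frac{1}{\tau_\alpha\Gamma(1/\alpha)}\int_0^\infty z^{2/\alpha-1}e^{-z}\,q_\alpha\!\left(z^{1/\alpha}\tau_R/\tau_\alpha\right)dz, \tag{11}$$

where $q_\alpha$ is the stable density with Laplace transform $e^{-s^\alpha}$.

This is the law of a stable variable divided by a power of a gamma variable, the form suggested by Dufresne's identity [19]. It has no adjustable parameter and reduces to $p_\infty$ at $\alpha=1$. The typical delay is of order $\xi^{-1/\alpha}L/v_g$, whereas the model of Ref. [12] places it at $\xi^{-1}L/v_g$.

In the same limit the crossover function becomes elementary:

$$\gamma\,\Phi(y)\to\begin{cases}\dfrac{y^{-\alpha}}{\alpha(1-\alpha)}+\ln y-\dfrac{1+\alpha}{\alpha},& y\le1,\\[3mm] \dfrac{\alpha}{(1-\alpha)\,y},& y\ge1.\end{cases} \tag{12}$$

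## Discussion

We have shown that Lévy disorder changes the tail of the delay-time distribution. The inverse square law reported in Ref. [12] is valid beyond the round-trip time, but it concerns only a fraction of order $1/\xi$ of the samples. Averaging a canonical distribution over the number of scatterers misses Eq. (7), because it ignores how unevenly they are spread.

The new power law occupies the window between $\tau_\alpha$ and $2L/v_g$. At $\xi=10$, the largest value simulated in Ref. [12], Eq. (10) makes this window a factor of about 5 for $\alpha=1/2$ and 9 for $\alpha=3/4$. This may explain why it was not resolved. The window grows as $\xi^{1/\alpha}$.

Equation (9) also bears on the empirical time scale $\tau_0=2\langle\tau_R\rangle/\alpha$ of Ref. [12]. In our ensemble that combination is exactly the round-trip time to leading order. Comparisons require care, however, since the average depends on how the samples are terminated.

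Our results are asymptotic in $\xi$, without error rates, and the tail is established for the integrated distribution. They do not cover $\ln y\gg\xi$, absorption or several channels. They also do not reproduce the peak at $2L/v_g$ seen in Ref. [12] at moderate $\xi$, since $-\Phi'$ is monotonic. No experiments or simulations are reported here.

## Methods

We measure lengths in half wavelengths and choose the unit of time so that $v_g=2$. The round-trip phase of gap $j$ is then $\phi_j=2\pi d_j$, with $d\phi_j/d\omega=d_j$, and $y=t/L$. An overbar denotes a uniform average over phases. Constants $C$ do not depend on $L$, $t$ or the slab indices.

Let $\sigma_u$ be the increasing stable process with $\langle e^{-s\sigma_u}\rangle=\exp[-us^\alpha/\Gamma(1+\alpha)]$. We use the following standard results of renewal theory (Ref. [20], Chapters XI, XIII and XIV).

* **(R1)** $\langle N\rangle\simeq\sin\pi\alpha/[\pi\alpha F(L)]$, $\langle N^2\rangle=O(\langle N\rangle^2)$ and $\langle x_N\rangle\simeq\alpha L$.
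* **(R2)** If $n/\langle N\rangle\to u$, then $x_n/L\to\sigma_u$ in distribution. Hence $N/\langle N\rangle$ has a limit law without atoms.
* **(R3)** The mean number of slabs in an interval of fixed length is bounded, and it tends to zero as the interval recedes.
* **(R4)** If a random walk $V_n$ has non-lattice steps of mean $m>0$ and $H$ is directly Riemann integrable, then $\sum_n\langle H(V_n-s)\rangle\to m^{-1}\int H$ as $s\to\infty$.

### Exact expression for the delay time

Let $r$ be the reflection amplitude, and $A_j,B_j$ the right- and left-moving amplitudes in gap $j$. This gap separates a front block with transmission $T_j=1-a^2$ from a rear block with transmission $T_j'=1-b^2$. Summing the multiple reflections gives

$$r=e^{i\vartheta}\frac{a+be^{i\chi}}{1+abe^{i\chi}},\qquad |A_j|^2=\frac{1-a^2}{|1+abe^{i\chi}|^2}, \tag{13}$$

where $\vartheta$ and $\chi-\phi_j$ do not depend on $d_j$. By the chain rule, $\tau_R=\sum_{j<N}(X_j+Y_j)$. Here $Y_j$ comes from the dispersion of slab $j+1$, and $X_j=d_jw_j$ with

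$$w_j=\frac{\partial\theta_R}{\partial\phi_j}=\mathrm{Re}\frac{A_jB_j}{r}=\frac12\Big[P_{ab}(\chi)+\mathrm{sgn}(b-a)\,P_{\min(a/b,\,b/a)}(\chi)\Big]. \tag{14}$$

By reciprocity, a change $\delta\mathsf s$ in the scattering matrix of slab $j+1$ changes $r$ by $\mathbf a^{\mathsf T}\delta\mathsf s\,\mathbf a$, where $\mathbf a=(A_j,B_{j+1})$. Also, $|B_j|\le|A_j|$ and $|A_{j+1}|\le C|A_j|$. Using $|1+ae^{i\chi}|\le2|1+abe^{i\chi}|$ and $2(1-ab)\ge\max(T_j,T_j')$, we obtain

$$|w_j|+|Y_j|\le C\frac{|A_j|^2}{|r|},\qquad |A_j|^2\le4\min\!\Big(P_a(\chi),\frac1{T_j'}\Big). \tag{15}$$

If $T_j'\le\eta T_j$ with $\eta$ small, both $ab$ and $a/b$ equal $a+O(\eta(1-a))$. In that case $w_j=[1+O(\eta)]P_a(\chi)$ uniformly in $\chi$, and $|r|>1/2$.

The factor $1/|r|$ is controlled by the first three inner gaps. For $0<\mu<1/2$, averaging over $\phi_1,\phi_2,\phi_3$ gives

$$\overline{|r|^{-1-\mu}}\le C, \tag{16}$$

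whatever the rest of the sample. To see this, let $b_l$ be the reflection modulus of the slabs behind gap $l$, so that $b_0=|r|$. Equation (13) gives $b_{l-1}=|a_1+b_le^{i\chi_l}|/|1+a_1b_le^{i\chi_l}|$. The average over $\phi_1$ is therefore at most $C|b_1-a_1|^{-\mu}$. Next,

$$b_1^2-a_1^2=\frac{T_1b_2\,[\,2a_1\cos\chi_2+(1+a_1^2)b_2\,]}{|1+a_1b_2e^{i\chi_2}|^2}.$$

The average of $|\cos\chi+z|^{-\mu}$ is bounded uniformly in real $z$, so averaging over $\phi_2$ leaves at most $Cb_2^{-\mu}$. Finally, $b_2\ge a_1|\sin\chi_3|/2$, which proves Eq. (16).

### Growth of the intensity

Prescribe at the entrance a standing wave with an independent uniform reflection phase $\theta$, and continue it through the infinite sequence of slabs. Let $e^{S_j}$ be its intensity in gap $j$. Equation (13) with $b=1$ gives

$$e^{S_j}=P_{a_j}(\chi)=\frac{d\theta}{d\chi}=\frac{|1-a_je^{i(\theta-\vartheta)}|^2}{T_j}.$$

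Thus the $\theta$-average of $S_j$ is $-\ln T_j$, as in Ref. [21]. Moreover, $0\le S_j+\ln T_j\le\ln4$ for at least half of the values of $\theta$. Changing variables from $\chi$ to $\theta$ shows that, at fixed gaps and for any function $G$,

$$\overline{G(I_j)}=\overline{e^{-S_j}G(e^{S_j})}. \tag{17}$$

The steps of $S_j$ are bounded but correlated, so we use a splitting construction [22]. By Eq. (1), $\rho\ge\nu$ on some interval $[m,m+1)$, with $0<\nu<1$. We mark each gap independently with probability $\nu$. Marked gaps are drawn uniformly from that interval, and the others from the remainder of $\rho$.

After a marked gap, the phase of the standing wave is uniform and independent of the past, just as at the first slab. The marked gaps therefore cut $S_j$ into independent, identically distributed cycles, each containing a geometric number of slabs of mean $1/\nu$. The increment over a cycle has mean $\langle-\ln T_{\rm cyc}\rangle$. A cycle consists of one slab with probability $\nu$, so this increment is non-lattice and

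$$\gamma\equiv\nu\langle-\ln T_{\rm cyc}\rangle\ge\nu^2|\ln T_1|>0 .$$

The law of large numbers gives $S_j/j\to\gamma$. Averaging over $\theta$ gives $-\ln T_j/j\to\gamma$ almost surely. Since $-\ln T_j\le Cj$, Eq. (2) follows from (R1).

For some fixed $n_0$, and whatever the past, the probability that $S_{j+n}>S_j+1$ for all $n\ge n_0$ is at least $1/2$. The number of visits of $S_j$ to any unit interval thus has a uniformly geometric tail. It follows that

$$\sup_s\sum_j\Pr(s\le-\ln T_j\le s+1)\le C. \tag{18}$$

In particular, $\sum_j\langle T_j^{\,q}\rangle<\infty$ for every $q>0$.

Let $H$ be continuous and exponentially decaying in both directions. Applying (R4) to its expected sum over one cycle gives $\sum_j\langle H(S_j-s)\rangle\to\gamma^{-1}\int H$, uniformly in the initial phase. We also need a joint version. If $s\to\infty$ with $s/\xi\to u$, and $\Theta$ is bounded and uniformly continuous, then

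$$\sum_j\big\langle H(S_j-s)\,\Theta(x_j/L)\big\rangle\to\frac{1}{\gamma}\,\langle\Theta(\sigma_u)\rangle\int H. \tag{19}$$

By the bound on visits, it suffices to prove this for $H$ of compact support. Put $j_\pm=\lfloor(1\pm\delta)s/\gamma\rfloor$. With probability tending to one, all visits to the support occur between $j_-$ and $j_+$, and $S_{j_-}<s-\delta s/2$. By (R2), $(x_{j_+}-x_{j_-})/L\to\sigma_{2\delta u}$. The Cauchy–Schwarz inequality then lets us replace $x_j$ by $x_{j_-}$, with an error that vanishes as $\delta\to0$. Conditioning on the first $j_-$ steps and using the renewal limit just obtained gives Eq. (19).

### Phase averages

Fix $\beta=\alpha/5$ and set $g(x)=\min(x^\beta,x^{1+\beta})$. For $z>0$, $\hat z=\min(z,1)$ and $T=1-a^2$,

$$\overline{g(zP_a)}\le C\min(z,z^\beta)\,\min\!\big(T/\hat z,\ \hat z/T\big)^\beta. \tag{20}$$

For $z\le T$, this follows from $P_a\le4/T$ and $\overline{P_a}=1$. Otherwise we use $P_a\le T/\sin^2\chi$, which gives the bound $C\sqrt{zT}$ for $T\le z\le1$ and $C(zT)^\beta$ for $z\ge1$. Together with Eq. (18), this yields

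$$\sum_j\big\langle g(zI_j)\big\rangle\le C\min(z,z^\beta). \tag{21}$$

The terms with $T_j<\epsilon\hat z$ contribute at most $C\epsilon^\beta\min(z,z^\beta)$. The same estimate on $P_a$ and Hölder's inequality bound $\overline{P_a^q}$ by a constant times a positive power of $T$. Hence $\kappa(q)<\infty$ for $0<q<1$.

The actual phases are not uniform, and changing them can change $N$. To handle this, choose a set $J$ of at most five gaps, the last of which is gap $l$. Freeze their integer parts and all other gaps. Let $\mathcal N$ be the set of values above $l$ that $N$ takes as the fractional parts vary. Since $\rho(x)\le C(1+\lfloor x\rfloor)^{-1-\alpha}$, any $G_n\ge0$ computed from the first $n$ slabs obeys

$$\langle G_N;\,N>l\rangle\le C\Big\langle\sum_{n\in\mathcal N}\overline{G_n}\Big\rangle_{\!*}. \tag{22}$$

The star means that the integer parts $m$ in $J$ are drawn with weights proportional to $(1+m)^{-1-\alpha}$.

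Set the fractional parts to zero and write $L'=L-x_{l+1}$. The set $\mathcal N$ is empty unless $L'\ge0$, and $|\mathcal N|-1$ is at most the number of later slabs in $(L-5,L]$. By (R3), the mean of this number, given the gaps up to $l$, is bounded and tends to zero as $L'\to\infty$.

For $3\le i\le j$, let $\mathcal P_{ij}$ be the kernel $P_a(\chi)$ of gap $j$ after the first $i$ slabs are removed. We set $\mathcal P_{ii}=1$ and replace any index below 3 by 3. Equation (15) gives

$$|A_j|^2\le C\mathcal P_{3j},\qquad|A_j|^2\le C\mathcal P_{3i}\mathcal P_{ij}\quad(i\le j). \tag{23}$$

These kernels do not depend on $\phi_1,\phi_2,\phi_3$, and $\mathcal P_{ij}$ does not depend on $\phi_i$. We can therefore average successively over $\phi_1,\phi_2,\phi_3$, then $\phi_i$, then $\phi_j$. This removes $1/|r|$ through Eq. (16). It also turns the two kernels into independent copies of $I_{i-3}$ and $I_{j-i}$, whatever the value of $n$.

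### One gap dominates the tail

Let $h=\min(t,L)$ and $\Omega=h^{1-\alpha}/t$, which will turn out to be the order of magnitude of Eq. (4). Let $f$ be smooth, zero on $[-\delta,\delta]$ with $\delta<1$, and constant for large positive and for large negative arguments. Write $\hat d=2+\lfloor d\rfloor$ and $x\wedge1=\min(x,1)$.

*Pairs of terms are negligible.* Iterating $|f(x+z)-f(x)-f(z)|\le C(|x|\wedge1)(|z|\wedge1)$ bounds

$$\Big|f(\tau_R/t)-\sum_j\big[f(X_j/t)+f(Y_j/t)\big]\Big|$$

by a sum over pairs of distinct terms. By Eqs. (15) and (23), a pair with indices $i<j$ contributes at most

$$\frac{C}{|r|^{1+\beta}}\Big(\frac{\hat d_i\mathcal P_{3i}}{t}\wedge1\Big)\Big(\frac{\hat d_j\mathcal P_{3i}\mathcal P_{ij}}{t}\Big)^{\beta}=\frac{C}{|r|^{1+\beta}}\;\hat d_i^{-\beta}\,g\Big(\frac{\hat d_i\mathcal P_{3i}}{t}\Big)\,\big(\hat d_j\mathcal P_{ij}\big)^\beta .$$

For the pair $(X_i,Y_i)$, the last factor is replaced by 1. We apply Eq. (22) with $J=\{1,2,3,i,j\}$. The sum over $j$ is bounded, because $\langle\hat d^{\,\beta}\rangle_*$ and $\kappa(\beta)$ are finite. By Eq. (21), the sum over $i$ is then at most

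$$\frac Ct\big\langle\min(\hat d,t)^{1-\beta};\ d\le L\big\rangle_*=o(\Omega). \tag{24}$$

*Truncations.* Since $|f(x)|\le Cg(|x|)$, the same argument gives $\sum_j\langle|f(Y_j/t)|\rangle\le C/t=o(\Omega)$ and

$$\sum_j\langle|f(X_j/t)|\rangle\le C\big\langle\min\big(\hat d/t,(\hat d/t)^\beta\big);\ d\le L\big\rangle_*\le C\Omega. \tag{25}$$

At a cost $O(\epsilon^\beta\Omega)+o(\Omega)$, we may impose

$$\epsilon h\le d_j\le h/\epsilon,\qquad T_j\ge\epsilon^2h/t,\qquad|r|\ge\epsilon .$$

The first restriction follows from the integrand of Eq. (25). The second follows from the remark after Eq. (21), since removing three slabs changes $T_j$ by a bounded factor. For the third, we insert $(\epsilon/|r|)^\beta$ and use Eq. (16) with $\mu=2\beta$.

*The rear block.* Under the first two restrictions, we compare $f(X_j/t)\mathbf 1(|r|\ge\epsilon)$ with

$$Z_j=f\big(d_jP_{a_j}(\chi)/t\big)\,\mathbf 1(T_j'<h/t).$$

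Those restrictions cost no more for $Z_j$ than above. There are three cases.

1. If $T_j'\le\eta\epsilon^2h/t$, the remark after Eq. (15) applies. The two quantities differ by at most $C\eta\,g(d_jP_{a_j}/t)$, which sums to $O(\eta\Omega)$.
2. If $T_j'>4h/(\delta\epsilon^2t)$, both vanish, because $|w_j|\le4/(|r|T_j')$.
3. Otherwise $\ln T_j'$ lies in a window of fixed width, and both are bounded by $C_\epsilon\,g(d_jP_{a_j}/t)$.

To dispose of the third case, we use Eq. (22) with $J=\{j\}$. Consider first the configurations with $L'<\epsilon'L$. If $h\ge\sqrt{\epsilon'}L$, they confine $d_j$ to an interval of length $O(\sqrt{\epsilon'}h)$, and their total weight is at most $C_\epsilon\sqrt{\epsilon'}\,\Omega$. If $h<\sqrt{\epsilon'}L$ and $\epsilon'$ is small, they require $x_j>L/2$. Their weight is then at most $C_\epsilon\Omega\sum_j\langle T_j^\beta;x_j>L/2\rangle=o(\Omega)$.

For $L'\ge\epsilon'L$, the rear slabs form an independent renewal sequence. By (R2) and the law of large numbers, every limit law of $-\ln T_j'/\xi$ is free of atoms. The probability of the window therefore tends to zero uniformly. The contributions of $|\mathcal N|>1$ and of $N<4$ vanish as well.

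When $|\mathcal N|=1$, both $T_j'$ and $\chi-\phi_j$ stay constant as the fractional part of $d_j$ varies. Meanwhile $d_j$ and $\rho(d_j)$ change only by factors $1+o(1)$, so $\chi$ can be averaged uniformly. We take $L,t\to\infty$, and then send $\epsilon'$, $\eta$ and $\epsilon$ to zero in that order. The result is

$$\langle f(\tau_R/t)\rangle=\sum_{j\ge0}\Big\langle\int_0^L\frac{\alpha c\,dx}{x^{1+\alpha}}\,f(xI_j/t)\,\Pi(L-x_j-x)\Big\rangle+o(\Omega). \tag{26}$$

Here $\Pi(L')$ is the probability that a slab, together with those following it within a distance $L'$, transmits less than $h/t$. We set $\Pi=0$ for $L'<0$.

### Evaluation of the tail

If $f$ is supported on negative arguments, the sum in Eq. (26) vanishes. Hence $\Pr(\tau_R<-t)=o(\Omega)$. For positive delays it suffices, by passing to subsequences, to treat two cases.

Suppose first that $y$ stays bounded. By Eq. (20), the sum over $j$, divided by $\Omega$, converges uniformly. For fixed $j$, we have $x_j/L\to0$ and $\Pi\to1$. We squeeze the step function $\mathbf 1(x>1)$ between smooth functions $f$ and use

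$$\int_0^L\frac{\alpha c\,dx}{x^{1+\alpha}}\,\mathbf 1(xI_j>t)=cL^{-\alpha}\big[(I_j/y)^\alpha-1\big]_+ .$$

The function $\Phi$ is continuous and positive, and $\Phi(y)\simeq\kappa(\alpha)y^{-\alpha}$ as $y\to0$ by monotone convergence. Thus $F(L)\Phi(y)$ is of order $\Omega$, and Eqs. (4) and (7) follow in this case.

Suppose next that $y\to\infty$ and $\ln y/\xi\to u$. Putting $x=zL$ and using Eq. (17), the sum in Eq. (26) becomes

$$\frac{\alpha cL^{-\alpha}}{y}\int_0^1\frac{dz}{z^{1+\alpha}}\sum_j\Big\langle H_z(S_j-\ln y)\,\Pi(L-x_j-zL)\Big\rangle,\qquad H_z(s)=e^{-s}f(ze^s).$$

The inner sum is $O(z)$ by Eq. (21), so dominated convergence applies. By (R2), $\Pi(\lambda L)\to\Pr(\sigma_u<\lambda)$. This convergence is uniform, except near $\lambda=0$ when $u=0$. That exception is harmless, since then $\sigma_u=0$ and $z<1$.

Equation (19) now gives

$$\sum_j\langle\cdots\rangle\to\frac z\gamma\,\Pr(\sigma_{2u}<1-z)\int_0^\infty\frac{f(p)}{p^2}\,dp,$$

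because two independent copies of $\sigma_u$ add up to $\sigma_{2u}$. Integrating over $z$ and squeezing the step function, we find

$$\Pr(\tau_R>t)\simeq\frac{\alpha}{1-\alpha}\,\frac{F(L)}{\gamma y}\,\Psi(u),\qquad\Psi(u)=\big\langle[1-\sigma_{2u}]_+^{1-\alpha}\big\rangle. \tag{27}$$

With Eq. (2), this is Eq. (8). The function $\lambda\mapsto\langle[\lambda-\sigma_{2u}]_+^{1-\alpha}\rangle$ has Laplace transform $\Gamma(2-\alpha)s^{\alpha-2}\exp[-2us^\alpha/\Gamma(1+\alpha)]$. Termwise inversion on a Hankel contour, at $\lambda=1$, gives Eq. (6).

Finally, Eq. (17) gives $y\Phi(y)=\sum_j\langle H(S_j-\ln y)\rangle$ with $H(s)=e^{-s}[e^{\alpha s}-1]_+$. The renewal limit yields $y\Phi(y)\to\alpha/[(1-\alpha)\gamma]$. Thus Eq. (27) agrees with Eq. (4), which completes its proof.

### Evaluation of the average

Equations (16), (22) and (23), with $J=\{1,2,3,j\}$, give $\sum_j\langle|Y_j|\rangle\le C\langle N\rangle=o(L)$. For the gap terms we take $J=\{j\}$. Equation (14) gives

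$$\overline{|w_j|}\le1,\qquad\overline{w_j}=\tfrac12\big[1+\mathrm{sgn}(T_j-T_j')\big].$$

We use $\sum_j\Pr(x_j\le L)=O(L^\alpha)$. Gaps shorter than $\epsilon L$ then contribute at most $C\epsilon^{1-\alpha}L$. Longer gaps contribute at most $C_\epsilon\epsilon'L$ when $L'<\epsilon'L$, and $o(L)$ when $L'\ge\epsilon'L$ and $|\mathcal N|>1$. For the remaining gaps the phase is asymptotically uniform, as before. Hence

$$\langle\tau_R\rangle=\Big\langle\sum_{j<N}d_j\,\overline{w_j}\Big\rangle+o(L).$$

Reversing the order of $d_1,\dots,d_{N-1}$ preserves their distribution, given $N$. It exchanges front and rear blocks, and so turns $\overline{w_j}$ into $1-\overline{w_j}$. The gap $d_0$ contributes $o(L)$. Therefore, by (R1),

$$\langle\tau_R\rangle=\tfrac12\langle x_N\rangle+o(L)\simeq\tfrac12\alpha L .$$

The same reversal shows that $\tau_{R'}-(L-x_N)$ is distributed as $\tau_R-d_0$. Restoring $v_g$ gives Eq. (9).

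### The weak-scattering limit

By Eq. (13), adding slab $n+1$ changes $r$ by at most $CT_n$. Since $\sum_nT_n<\infty$ almost surely, $r$ and each $A_j$ converge as $L\to\infty$, with $|r|\to1$ and $w_j\to W_j\equiv\lim|A_j|^2$. Equations (22) and (23) give $\langle(|X_j|+|Y_j|)^\beta\rangle\le C\langle T_{j-3}^\beta\rangle$ for $j\geq3$, uniformly in $L$. This bound is summable, so $\tau_R\to\sum_j(d_jW_j+Y_j)$ in probability, with $|Y_j|\le CW_j$.

Let $\tau$ be the sum of $d_jW_j$ over the unmarked gaps with $j\ge1$. The phase in the first marked gap after gap 0 is uniform and independent of everything behind it. Hence

$$\tau=Q+M\tau',$$

where $\tau'$ is a copy of $\tau$ independent of $(M,Q)$. Here $Q$ is the contribution of the first cycle, and $M=P_{a_{\rm cyc}}(\chi)$ is the intensity ratio across it.

Now let $a_1\to0$. In a cycle of $n$ slabs, all intensity ratios lie between $e^{-Ca_1n}$ and $e^{Ca_1n}$. Since $n$ is geometric and $\gamma\ge\nu^2a_1^2$, third moments of $M-1$ are $O(a_1^3)=o(\gamma)$. We also have $\langle M\rangle=1$ and $\langle\ln M\rangle=-\gamma/\nu$ exactly. Taylor expansion gives

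$$\langle(M-1)^2\rangle\simeq\frac{2\gamma}{\nu},\qquad1-\langle M^q\rangle\simeq q(1-q)\frac\gamma\nu . \tag{28}$$

Summing geometric series over cycles, and using Eq. (17) for $\kappa$, we find that both $\sum_j\langle W_j^q\rangle$ and $\kappa(q)$ are asymptotic to $1/[q(1-q)\gamma]$.

Choose $\alpha<q<1$. The terms omitted from $\tau$ are bounded by $d_0+C\sum_jW_j$, which is $O(\gamma^{-1/q})$ in probability. They are therefore negligible on the scale $\tau_\alpha\propto\gamma^{-1/\alpha}$.

A cycle contains on average $(1-\nu)/\nu$ unmarked gaps, each with tail $F/(1-\nu)$. Conditioning on their number and using dominated convergence gives

$$\langle1-e^{-sQ/\tau_\alpha}\rangle\simeq\frac{c\,\Gamma(1-\alpha)}{\nu}\Big(\frac{s}{\tau_\alpha}\Big)^\alpha=\alpha^2s^\alpha\frac\gamma\nu . \tag{29}$$

The same conditioning bounds the left side by $C\gamma s^\alpha$ for all $s$. Inserting a factor $|M-1|$ in the average multiplies this bound by $O(a_1)$.

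Let $U(s)=\langle e^{-s\tau/\tau_\alpha}\rangle$. Summing over cycles gives

$$1-U(s)\le\frac{C\gamma s^\alpha}{1-\langle M^\alpha\rangle}\le Cs^\alpha,$$

so the distributions are tight. Each $s^nU^{(n)}(s)$ is bounded by a constant depending only on $n$. We may thus expand the identity $U(s)=\langle e^{-sQ/\tau_\alpha}U(sM)\rangle$ around $M=1$. By Eqs. (28) and (29), every limit of $U$ satisfies

$$s^2U''=\alpha^2s^\alpha U,\qquad U(0)=1 .$$

The only bounded solution is

$$U(s)=\frac{2\sqrt s}{\Gamma(1/\alpha)}K_{1/\alpha}(2s^{\alpha/2})=\frac1{\Gamma(1/\alpha)}\int_0^\infty z^{1/\alpha-1}e^{-z-s^\alpha/z}\,dz .$$

Inverting the last expression gives Eq. (11).

Lastly, for $\alpha<q<1$, Eq. (5) gives

$$\int_0^\infty y^{q-1}\gamma\,\Phi(y)\,dy=\frac{\alpha\,\gamma\,\kappa(q)}{q(q-\alpha)}\to\frac{\alpha}{q^2(1-q)(q-\alpha)} .$$

The limit is the Mellin transform of the right side of Eq. (12). Convergence of Mellin transforms on an interval implies weak convergence. Since $\Phi$ is monotonic and the limit is continuous, the convergence is pointwise.
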